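\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sL}{\mathsf L}
\newcommand{\sj}{\mathsf j}
\newcommand{\sm}{\mathsf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}

\title[The Enskog--Vlasov equation on the spinodal]{The Enskog--Vlasov equation on the spinodal and at the critical point: stability in $L^1_k\cap L^p_k$ and the Cahn--Hilliard--Stokes limit}
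\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Enskog--Vlasov equation, the kinetic model of a van der Waals fluid, near uniform states of infinite compressibility in $\R^3$. These states form the spinodal curve, which contains the liquid--vapour critical point. We prove that they are asymptotically stable under smooth perturbations whose Fourier transform is small in $L^1_k\cap L^p_k$, $p>3$, provided that no nonzero wave number is unstable or neutral. Integrable perturbations decay like $t^{-3/4}$, with the kernel of a fourth order heat equation as profile. At non-critical points of the spinodal the stability estimate is false for $p<3$. We also derive from the kinetic equation the Cahn--Hilliard--Stokes system, or Model H, which governs phase separation near the critical point. The limit holds with a rate, for large macroscopic data, and on both sides of the critical temperature. No $H$ theorem is assumed.
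\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Cauchy problem for the Enskog--Vlasov equation
\begin{equation}\label{EV}
\partial_tF+v\cdot\nabla_xF-\beta(\nabla U*\rho)\cdot\nabla_vF=Q(F),\qquad F|_{t=0}=F_0 .
\end{equation}
The function $F(t,x,v)\ge0$, $x,v\in\R^3$, describes hard spheres of unit diameter which also interact through a potential $U$, and $\rho=\int F\,dv$. Collisions are given by Enskog's operator
\begin{multline*}
Q(F)=\int_{\mathbb S^2}\int_{\R^3}Y\big(\rho(x+\tfrac n2)\big)\big\{((v_*-v)\cdot n)_+F(x,v')F(x+n,v_*')\\
-((v-v_*)\cdot n)_+F(x,v)F(x+n,v_*)\big\}\,dv_*dn,
\end{multline*}
where $v'=v-((v-v_*)\cdot n)n$ and $v_*'=v_*+((v-v_*)\cdot n)n$. Throughout, $Y$ is positive and real analytic on an open interval of densities, and $U$ is radial and Lipschitz with
\begin{equation}\label{U}
|U(x)|+(1+|x|)|\nabla U(x)|\le C(1+|x|)^{-6},\qquad |\hat U(k)|\le C(1+|k|)^{-3}.
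\end{equation}
The Sutherland potential $-\max\{|x|,1\}^{-6}$ is an example. Condition \eqref{U} gives $\hat U(k)=\hat U(0)+K_U|k|^2+O(|k|^3)$ with $K_U=-\frac16\int|x|^2U\,dx$.

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. For a constant $\bar\rho>0$, the Maxwellian $\bar\rho\mu$ is a steady state. We measure velocities in units of the thermal speed, so that $\beta>0$ is the inverse temperature. The pressure divided by the temperature is
\[
P_\beta(\rho)=\rho+\tfrac{2\pi}3\rho^2Y(\rho)+\tfrac\beta2\hat U(0)\rho^2 .
\]
A state $(\bar\rho,\beta)$ lies on the \emph{spinodal} if $P_\beta'(\bar\rho)=0$. It is \emph{critical} if also $P''_\beta(\bar\rho)=0$. Its inverse structure factor is
\[
\kappa(k)=1+\beta\bar\rho\,\hat U(k)+\tfrac{4\pi}3\bar\rho Y(\bar\rho)\mathcal J(|k|)+\tfrac{2\pi}3\bar\rho^2Y'(\bar\rho)\mathcal J(\tfrac{|k|}2),
\]
where $\mathcal J(r)=3(\sin r-r\cos r)/r^3$. Thus $\kappa-1=O(|k|^{-2})$ at infinity, and
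\[
\kappa(k)=P_\beta'(\bar\rho)+K|k|^2+O(|k|^3),\qquad K=\beta\bar\rho K_U-\tfrac{2\pi}{15}\bar\rho\big(Y+\tfrac18\bar\rho Y'\big)(\bar\rho).
\]
Put $\lambda(k)=\min\{|k|,1\}$. Our stability hypothesis is
\begin{equation}\label{H}
\kappa(k)\ge c_0\lambda(k)^2\quad\text{for all }k\text{ and some }c_0>0 .
\end{equation}
On the spinodal it says that $K>0$ and that $\kappa$ vanishes only at $k=0$.

We write $F=\mu(\bar\rho+f)$ and $f=a+g$, where $a=\rho-\bar\rho$, so that $\int g\mu\,dv=0$. Set $\Phi=\beta U*a$, $b=\int vg\mu\,dv$, $\nabla_v^*=v-\nabla_v$, $\mu_*=\mu(v_*)$, and
\begin{gather*}
q_n(z_1,z_2)=\int\mu_*\big\{((v_*-v)\cdot n)_+z_1(v')z_2(v_*')-((v-v_*)\cdot n)_+z_1(v)z_2(v_*)\big\}dv_*,\\
\cQ_\rho(z_1,z_2)(x)=\int_{\mathbb S^2}Y\big(\rho(x+\tfrac n2)\big)\,q_n\big(z_1(x),z_2(x+n)\big)\,dn .
\end{gather*}
Since $q_n(1,1)=-v\cdot n$, equation \eqref{EV} becomes
\begin{equation}\label{sys}
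\partial_ta+\nabla\cdot b=0,\qquad \partial_tg+\cA_\rho g+v\cdot\cG[\rho]=\cQ_\rho(g,g),
\end{equation}
where $\nabla=\nabla_x$ and
\begin{align*}
\cA_\rho g&=v\cdot\nabla g-\nabla\cdot b+\nabla\Phi\cdot\nabla_v^*g-\cQ_\rho(g,\rho)-\cQ_\rho(\rho,g),\\
\cG[\rho]&=\nabla\rho+\rho\nabla\Phi+\rho\int_{\mathbb S^2}n\,Y\big(\rho(x+\tfrac n2)\big)\rho(x+n)\,dn .
\end{align*}
The linearization of $\cG$ at $\bar\rho$ is $\nabla\kappa(D)a$.

We now fix the norms. The scalar product and norm of $L^2_v=L^2(\mu\,dv)$ are $\la\cdot,\cdot\ra$ and $|\cdot|$, and $|z|_{\pm\nu}=|(1+|v|)^{\pm1/2}z|$. Those of $L^2(\R^3_x;L^2_v)$ are $(\cdot,\cdot)$ and $\|\cdot\|$, with weighted versions $\|\cdot\|_{\pm\nu}$. The spaces $H^3$ and $H^3_\nu$ involve all derivatives $\partial^I_J=\partial_x^I\partial_v^J$ of order at most three, while $H^j_x$ and $H^j_v$ involve one variable only. Let $\hat f=\int e^{-ik\cdot x}f\,dx$, let $dk$ be Lebesgue measure divided by $(2\pi)^3$, and put
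\[
\|f\|_{L^q_k}=\big\|\,|\hat f(k)|\,\big\|_{L^q(dk)},\qquad \|f\|_{L^q_kL^\infty_T}=\Big\|\sup_{0\le t\le T}|\hat f(t,k)|\Big\|_{L^q(dk)} .
\]
With $e=(|v|^2-3)/2$, let $\PP$ be the orthogonal projection onto the span of $v_1,v_2,v_3,e$. We write $\PP g=b\cdot v+\theta e$ and $g^\perp=g-\PP g$. Let $\Lambda=\lambda(D)$ and $\Theta=(1-\Delta)^{-1}$. For functions of mean zero in $v$, the dissipation norms are
\[
|\hat g(k)|_D^2=|\hat g^\perp|_\nu^2+\lambda^2|\PP\hat g|^2,\qquad \|g\|_D^2=\|g^\perp\|_\nu^2+\|\Lambda\PP g\|^2 .
\]

Our starting point is the following theorem of Duan, Sakamoto and Ueda. We use its method and not its statement.

\begin{proposition}[\cite{DSU}]
For the non-cutoff Boltzmann equation in $\R^3$ with hard potentials, let $3/2<p\le\infty$. A perturbation of the Maxwellian that is small in $L^1_k\cap L^p_k$ generates a global solution. Its $L^p_kL^\infty_T$ norm is bounded uniformly in $T$, and its $L^1_k$ norm is $O(t^{-\frac32(1-\frac1p)+\eps})$ for every $\eps>0$.
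\end{proposition}

In \cite{DSU}, energy estimates are made at each frequency and the Wiener norm $L^1_k$ controls products, as in \cite{DLSS}. The macroscopic part is only weakly dissipated at low frequency. Its missing square integrability in time is recovered from the propagation of $L^p_k$, with time weights taken from \cite{KNN}.

On the spinodal the dissipation is much weaker, since the density relaxes at the rate $|k|^4$ in place of $|k|^2$. Moreover, the natural quadratic energy $\kappa|\hat a|^2+|\hat g|^2$ no longer controls the density. Entropy does not help: at a non-critical point of the spinodal the uniform state is not a local minimizer of the van der Waals free energy, and for Enskog's original factor $Y$ no general $H$ theorem is available, see \cite{TT}. We show that the $L^1_k$--$L^p_k$ interplay still closes, because of a null structure in the self-interaction of the density.

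We briefly review earlier work. The Enskog--Vlasov equation was introduced by de Sobrino \cite{Sob} and Grmela \cite{Grm}; see \cite{BB} for its phase diagram. For modified correlation factors, $H$ theorems are proved in \cite{Res,TT}. Local conservation laws are derived in \cite{CCG}, and global weak solutions of the Enskog equation with constant $Y$ are constructed in \cite{AC}. Hydrodynamic limits of the Enskog equation are studied in \cite{Lac}, and formally in \cite{TT2}. The stability result closest to ours is due to Esposito, Guo and Marra \cite{EGM}. For a Vlasov--Boltzmann mixture on the line, they prove that the uniform state is stable above the critical temperature and unstable below it. We know of no result on nonlinear stability at the threshold itself for a model of this kind.

Near the liquid--vapour critical point, the accepted macroscopic description is Model H of Hohenberg and Halperin \cite{HH}, in which a Cahn--Hilliard equation is coupled to an incompressible flow. Diffuse interface equations have been obtained formally from kinetic models in \cite{TN,Gio}. Fluid equations with a nonlocal force are derived for a segregating mixture in \cite{BELM}. In \cite{EMPS}, a nonlocal Cahn--Hilliard equation is derived rigorously from a Vlasov equation with linear relaxation, which conserves only mass. To our knowledge, Theorem \ref{thm:limit} below is the first rigorous derivation of the Cahn--Hilliard equation, and of Model H, from a kinetic equation with conservative binary collisions.

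\section{Main results}

Let $\gamma=\bar\rho Y(\bar\rho)$, $\alpha(\rho)=1+\frac{2\pi}3\rho Y(\rho)$ and $\alpha=\alpha(\bar\rho)$. Let $\eta>0$ and $\chi>0$ be the shear viscosity and heat conductivity per particle, which are defined in Lemma \ref{lem:CE}. The mobility is $m=\chi/\alpha^2$.

The first theorem gives stability up to and including the spinodal.

\begin{theorem}[Stability]\label{thm:stab}
Assume \eqref{U} and \eqref{H}, and let $3<p\le\infty$. There are $\eps_0,C>0$ such that, if $F_0=\mu(\bar\rho+f_0)\ge0$ and
\[
\|f_0\|_{H^3}+\|f_0\|_{L^p_k}\le\eps_0,
\]
then \eqref{EV} has a unique global solution with $f\in C([0,\infty);H^3)\cap L^2_{\rm loc}([0,\infty);H^3_\nu)$, and $F\ge0$. For $1\le q\le p$ and all $t,T\ge0$,
\begin{gather}
\|f\|_{L^q_kL^\infty_T}\le C\|f_0\|_{L^q_k},\label{bound}\\
\|f(t)\|_{L^q_k}\le C(1+t)^{-\frac34(\frac1q-\frac1p)}\big(\|f_0\|_{L^q_k}+\|f_0\|_{L^p_k}\big).\label{decay}
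\end{gather}
The constants are uniform for $(\bar\rho,\beta)$ in compact sets on which \eqref{H} holds with a fixed $c_0$.

Suppose in addition that $P'_\beta(\bar\rho)=0$, $p=\infty$ and $f_0\in L^1_xL^2_v$. Let $\hat G(t,k)=e^{-mKt|k|^4}$. Then
\begin{equation}\label{profile}
\lim_{t\to\infty}t^{3/4}\|f(t)-MG(t)\|_{L^1_k}=0,\qquad M=\int\Big\{a_0-\frac1\alpha\Big(\la g_0,e\ra+\frac12\Phi_0a_0\Big)\Big\}dx .
\end{equation}
\end{theorem}

The second theorem concerns long waves of large macroscopic size. Let $(\bar\rho,\beta_*)$ lie on the spinodal and satisfy \eqref{H}. Fix $\beta_1\in\R$, and put $\beta=\beta_*+\eps^2\beta_1$ and $\tau=\beta_1\bar\rho\hat U(0)$. There are two cases:
\begin{align*}
&\text{critical:}&&\ell=3,\quad\sigma=\eps,&&K'=\beta_*K_U-\tfrac\pi{15}(2Y+\bar\rho Y')(\bar\rho),\\
&\text{non-critical:}&&\ell=2,\quad\sigma=\eps^2,&&K'=0 .
\end{align*}
With $\zeta=P^{(\ell)}_{\beta_*}(\bar\rho)/\ell!$, and $K$ evaluated at $\beta_*$, the limit system is
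\begin{equation}\label{CHS}
\begin{cases}
\partial_t\phi+u\cdot\nabla\phi=m\Delta\omega,\qquad \omega=-K\Delta\phi+\tau\phi+\zeta\phi^\ell,\\
-\bar\rho\eta\Delta u+\nabla\mathsf p=-K'\nabla\cdot(\nabla\phi\otimes\nabla\phi),\qquad\nabla\cdot u=0 .
\end{cases}
\end{equation}
In the critical case this is the Cahn--Hilliard--Stokes system, that is, Model H without noise and inertia. In the non-critical case $u=0$.

\begin{theorem}[Cahn--Hilliard--Stokes limit]\label{thm:limit}
Let $(\phi,u,\mathsf p)\in C^\infty([0,T];H^\infty(\R^3))$ solve \eqref{CHS}. Suppose that $F_0\ge0$ and that $r_0=a_0-\sigma\phi(0,\eps\,\cdot)$ satisfies
\begin{equation}\label{data}
\eps\|r_0\|+\|\nabla r_0\|_{H^2}+\|g_0\|_{H^3}\le C_0\,\sigma\eps^{1/2}.
\end{equation}
For all small $\eps$, equation \eqref{EV} has a unique solution on $[0,T\eps^{-4}]$ in the class of Theorem \ref{thm:stab}, and $F\ge0$. The rescaled functions
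\[
\phi^\eps(t,x)=\sigma^{-1}a(\eps^{-4}t,\eps^{-1}x),\qquad g^\eps(t,x,v)=(\sigma\eps^2)^{-1}g(\eps^{-4}t,\eps^{-1}x,v)
\]
satisfy, with $C$ independent of $\eps$,
\begin{gather*}
\sup_{t\le T}\big(\|\phi^\eps-\phi\|_{H^1}+\eps^{1/2}\|\phi^\eps-\phi\|_{L^\infty}\big)\le C\eps,\\
\big\|g^\eps-\bar\rho\,u\cdot v+\alpha^{-1}\omega\,e\big\|_{L^2(0,T;(L^6_x+L^2_x)L^2_v)}\le C\eps .
\end{gather*}
\end{theorem}

\begin{corollary}[Sharpness of $p=3$]\label{cor}
Let $(\bar\rho,\beta)$ be a non-critical point of the spinodal satisfying \eqref{H}, and let $1\le p<3$. For every $R>0$ there is $F_0\ge0$ with $\|f_0\|_{H^3}+\|f_0\|_{L^p_k}\le1/R$ whose solution satisfies $\|f(t)\|\ge R\|f_0\|>0$ at some time. In particular, \eqref{bound} with $q=2$ fails for such data.
\end{corollary}

We add some remarks. First, the hypotheses hold for the van der Waals fluid. Take $Y=(1-\frac{2\pi}3\rho)^{-1}$ and $U=R^{-3}U_1(\cdot/R)$, where $U_1\le0$ is nonzero and satisfies \eqref{U}. Let $\kappa_0$ be the value of $\kappa$ for $U=0$. We have $\mathcal J\ge0$ on $[0,\pi]$ and $|\mathcal J(r)|\le3r^{-3}\sqrt{1+r^2}<\frac13$ for $r\ge\pi$. Hence
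\[
\inf\kappa_0\ge1-\tfrac13(\kappa_0(0)-1)>0\qquad\text{if }\tfrac{2\pi}3\bar\rho<\tfrac12,
\]
because $\kappa_0(0)=(1-\frac{2\pi}3\bar\rho)^{-2}$. When $P_\beta'(\bar\rho)\ge0$ we have $\kappa(k)\ge\kappa_0(k)-\kappa_0(0)(\hat U_1(Rk)/\hat U_1(0))_+$. The quotient tends to $0$ at infinity and is at most $1-c|Rk|^2$ for bounded $Rk$. So \eqref{H} holds for large $R$. This covers the critical density $\frac{2\pi}3\bar\rho=\frac13$, where $\zeta>0$, and $K'>0$ for large $R$.

Second, Theorem \ref{thm:limit} needs no smallness of $\phi$ and no preparation of the velocity or temperature. For example, $F_0=(\bar\rho+\sigma\phi_0(\eps x))\mu$ is admissible. If $\ell=3$, $\zeta>0$ and $K'\ge0$, then every $\phi_0\in H^\infty$ gives a global solution of \eqref{CHS} by Lemma \ref{lem:CHS}, so $T$ is arbitrary. This includes $\tau<0$, the regime of spinodal decomposition.

Last, the rate $t^{-3/4}$ is optimal when $M\ne0$. It is the critical slowing down of the usual rate $t^{-3/2}$. The constants in Theorem \ref{thm:stab} do not degenerate at the spinodal, although the nucleation barrier vanishes there \cite{CH}. We do not decide the endpoint $p=3$, nor the best exponent at the critical point, and the constant in Theorem \ref{thm:limit} depends on $T$. Unlike \cite{DSU}, we need derivatives of the data, because of the Vlasov term.

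The proofs rest on four points.
\begin{enumerate}
\item[(a)] A state $\rho(x)\mu(v)$ generates only the force term $v\cdot\cG[\rho]$. The slow variable is $\hat a-\la\hat g,\psi\ra$, with a corrector $\psi$ that is even in $v$ up to $O(|k|)$. So the self-interaction of the density enters its equation with two derivatives and not one.
\item[(b)] This leads to an inequality $A\lesssim|\hat f_0|+A*B$, where $A(k)$ is the energy norm at frequency $k$ and $B$ is essentially $\lambda^{-2}A$. The $L^1_k$ norm of $B$ is controlled by $\|A\|_{L^1\cap L^p}$ exactly when $p>3$. This is the mechanism of \cite{DSU}. Wiener norms with a negative power weight also appear in \cite{LL}.
\item[(c)] The Vlasov term loses a velocity derivative. We place that derivative in $B$ and bound it by a Sobolev estimate of the type in \cite{Guo}, which does not require $a$ to be small in $L^2$.
\item[(d)] For large $\phi$, the scattering of sound by the density profile is not perturbative. We control it by an exact identity showing that $\cA_\rho$ is dissipative in $L^2(\rho^{-1}dx)$, up to a term proportional to $\cG[\rho]$.
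\end{enumerate}

From now on $(\bar\rho,\beta_*)$ satisfies \eqref{H}, $\kappa$ is computed at $\beta_*$, and $\beta$ is close to $\beta_*$. In Theorem \ref{thm:stab}, $\beta=\beta_*$. The letters $c,C$ denote positive constants, and $\lesssim$ means $\le C$.

\section{Basic estimates}

Write $z^n=z(\cdot+n)$. We shall use the Gaussian inequality $|z|_\nu+|\nabla_v^*z|\lesssim|z|_{H^1_v}$. For $z,h\in H^3_x$, with $h$ scalar, we also have
\begin{gather}
\|z\|_{L^\infty_x}\le\|z\|_{L^1_k}\lesssim\|\nabla z\|_{H^1_x},\qquad \|hz\|_{H^j_x}\lesssim\|\nabla h\|_{H^2}\|z\|_{H^j_x}\quad(j\le3),\label{E1}\\
\|hz\|\lesssim\|h\|_{L^3\cap L^\infty}\|\Lambda z\|,\qquad \|\Lambda(hz)\|\lesssim(\|h\|_{L^\infty}+\|\nabla h\|_{L^3})\|\Lambda z\| .\label{E2}
\end{gather}
For \eqref{E2}, note that $\|\Lambda z\|$ is equivalent to the norm of $\dot H^1+L^2$, and that $\dot H^1\subset L^6$.

Let $\cA=\cA_{\bar\rho}$. Then $\cA g=v\cdot\nabla g-\nabla\cdot b+\cL g$, where
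\[
\cL z=-\gamma\int\{q_n(z,1)+q_n(1,z^n)\}\,dn .
\]
The symbols are denoted by $\cA(k)$ and $\cL(k)$. The operator $L=\cL(0)$ is the linearized hard sphere operator, which is symmetric and vanishes on $1,v,e$. System \eqref{sys} reads
\begin{equation}\label{F}
\partial_t\hat a+ik\cdot\hat b=0,\qquad\partial_t\hat g+\cA(k)\hat g+i\kappa\hat a\,k\cdot v=\hat S .
\end{equation}
Here $S=-v\cdot\cG_2+N+V$, with $\cG_2=\cG[\rho]-\nabla\kappa(D)a$, $V=-\nabla\Phi\cdot\nabla_v^*g$, and
\begin{equation}\label{N}
N=\int\{c_1q_n(g,1)+c_2q_n(1,g^n)+c_3q_n(g,g^n)\}\,dn,
\end{equation}
where $c_3=Y(\rho^{n/2})$, $c_1=c_3\rho^n-\gamma$ and $c_2=c_3\rho-\gamma$.

\subsection{Trilinear estimates}
Let $d\Omega=\mu\mu_*((v-v_*)\cdot n)_+dvdv_*$, $\delta z=z(v')-z(v)$ and $\delta_*z=z(v_*')-z(v_*)$. The substitution $(v,v_*)\mapsto(v',v_*')$ gives
\begin{equation}\label{weak}
\la q_n(z_1,z_2),\varphi\ra=\int z_1(v)z_2(v_*)\,\overline{\delta\varphi}\,d\Omega .
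\end{equation}
Let $q^J_n$ be $q_n$ with $\mu_*$ replaced by $(\partial^J\mu)(v_*)$.

\begin{lemma}\label{lem:tri}
The derivative $\partial_v^Jq_n(z_1,z_2)$ is given by Leibniz' rule as a sum of terms $q_n^{J_0}(\partial_v^{J_1}z_1,\partial_v^{J_2}z_2)$ with $J_0+J_1+J_2=J$. Uniformly in $n$,
\begin{equation}\label{tri}
|q_n^J(z_1,z_2)|_{-\nu}\lesssim|z_1|_\nu|z_2|+|z_1||z_2|_\nu,
\end{equation}
and this holds for the gain and loss parts separately. For $\varphi\in\{v_1,v_2,v_3,e\}$,
\begin{equation}\label{cons}
\la\cQ_\rho(z_1,z_2)+\cQ_\rho(z_2,z_1),\varphi\ra=\frac12\int\big(W_n^{n/2}-W_n^{-n/2}\big)\,dn,
\end{equation}
where $W_n=Y(\rho)\la q_n(z_1^{-n/2},z_2^{n/2})+q_n(z_2^{-n/2},z_1^{n/2}),\varphi\ra$.
\end{lemma}

\begin{proof}
The first claim follows by using $v_*-v$ as the variable of integration. For \eqref{tri}, pair with $\varphi$ and apply Cauchy--Schwarz in the measure $\mu\mu_*|v-v_*|\,dvdv_*$. This measure is invariant under collisions, and we keep the polynomial $\partial^J\mu/\mu$ together with $\varphi$. Finally, $\delta\varphi=-\delta_*\varphi$ for a collision invariant. So \eqref{weak} gives $\la q_{-n}(z_2,z_1),\varphi\ra=-\la q_n(z_1,z_2),\varphi\ra$, and $W_{-n}=-W_n$. The left side of \eqref{cons} is $\int W_n^{n/2}dn$, and \eqref{cons} follows.
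\end{proof}

In Fourier variables, the difference in \eqref{cons} is a factor $2i\sin(k\cdot n/2)=O(\lambda)$. Let
\[
\sm=\delta_{k=0}+\sum_{j\ge1}C_*^j|\hat f|^{*j},
\]
where the constant $C_*$ may be enlarged finitely many times. This measure has mass at most $2$ when $\|f\|_{L^1_k}$ is small, as we shall always assume.

\begin{lemma}\label{lem:four}
We have $\la V,v\ra=0$, $\la V,e\ra=-\nabla\Phi\cdot b$, and
\begin{equation}\label{NV}
|\hat N|_{-\nu}+\lambda^{-1}|\PP\hat N|\lesssim\sm*|\hat f|*|\hat g|_\nu,\qquad|\hat V|\lesssim(\lambda|\hat a|)*|\hat g|_{H^1_v}.
\end{equation}
Moreover, $\cG_2$ is a sum over $j\ge1$ of $j$-linear Fourier multipliers in $a$. Their symbols are $\Gamma_1=i(\beta-\beta_*)\bar\rho k\hat U(k)$ and, for $j\ge2$, functions $\Gamma_j(k_1,\dots,k_j)$ such that, with $k=\sum k_i$,
\begin{equation}\label{Gamma}
|\Gamma_j|\le C^j\lambda(k),\qquad\Big|\Gamma_j-\frac{ik}{1+|k|^2}\frac{P_\beta^{(j)}(\bar\rho)}{j!}\Big|\le C^j\lambda(k)\max_i\lambda(k_i)^2 .
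\end{equation}
\end{lemma}

\begin{proof}
The moments of $V$ are found by integration by parts. For \eqref{NV}, expand $Y$ in powers of $a$, note that translations are unimodular multipliers, and use Lemma \ref{lem:tri} and $|k\hat U(k)|\lesssim\lambda$.

Next, $\cG-\nabla\rho$ is the sum of two terms of the form
\begin{equation}\label{Gform}
\frac12\int\big(H_y^{y/2}-H_y^{-y/2}\big)\,d\varpi(y),
\end{equation}
with $H_y$ even in $y$ and $\varpi$ odd. In the first, $H_y=Y(\rho)\rho^{-y/2}\rho^{y/2}$ and $d\varpi=n\,dn$ on $\mathbb S^2$. In the second, $H_y=\rho^{-y/2}\rho^{y/2}$ and $d\varpi=-\beta\nabla U(y)\,dy$. In both, $\int(1+|y|^3)\,d|\varpi|<\infty$. A monomial of degree $j$ in $a$ has the symbol
\[
\int i\sin\tfrac{k\cdot y}2\,\cos\tfrac{k'\cdot y}2\,d\varpi(y),\qquad k'=\sum s_ik_i,\quad s_i\in\{0,\pm1\}.
\]
This is $O(\lambda(k))$. For $|k|\le1$ it equals $\int\frac i2k\cdot y\,d\varpi+O(|k|(|k|^2+\lambda(k')^2))$. The main terms add up to the symbol $ikP_\beta^{(j)}(\bar\rho)/j!$. For $|k|\ge1$ both terms in \eqref{Gamma} are bounded. Since $\lambda$ is subadditive, \eqref{Gamma} follows.
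\end{proof}

\subsection{Coercivity estimates}
We use the classical coercivity of $L$ (see \cite{Guo,Mou}): for $z$ of mean zero,
\begin{equation}\label{gap}
\iint|\delta z+\delta_*z|^2\,d\Omega\,dn\ge c|z^\perp|_\nu^2 .
\end{equation}
The symmetrization in the next proof is the one behind the $H$ theorem of R\'esibois \cite{Res}.

\begin{lemma}\label{lem:coer}
For $z$ of mean zero and every $k$,
\begin{equation}\label{coer}
\RE\la\cA(k)z,z\ra\ge c|z|_D^2,
\end{equation}
and the left side is even in $k$. For real $h(x,v)$ of mean zero in $v$ and $\rho$ close to $\bar\rho$,
\begin{equation}\label{coervar}
(\cA_\rho(\rho h),h)\ge c\|h\|_D^2+\frac12\int\cG[\rho]\cdot\la vh,h\ra\,dx .
\end{equation}
For every $z$ and $1\le|J|\le3$,
\begin{equation}\label{coerJ}
\RE\la\partial_v^J\cL(k)z,\partial_v^Jz\ra\ge c|\partial_v^Jz|_\nu^2-C\sum_{|J'|<|J|}|\partial_v^{J'}z|_\nu^2 .
\end{equation}
\end{lemma}

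\begin{proof}
The transport and Vlasov terms contribute $\frac12\int(\nabla\rho+\rho\nabla\Phi)\cdot\la vh,h\ra dx$ to \eqref{coervar}. Put $W=Y(\rho^{n/2})\rho\rho^n$ and $\Sigma=h(x,v)+h(x+n,v_*)$, and let $\Sigma'$ be the value of $\Sigma$ at $(v',v_*')$. Use \eqref{weak} and the symmetry $(x,v,v_*,n)\mapsto(x+n,v_*,v,-n)$. The collision terms contribute
\[
-\frac12\int W\Sigma(\Sigma'-\Sigma)=\frac14\int W(\Sigma'-\Sigma)^2+\frac14\int W(\Sigma^2-\Sigma'^2),
\]
where the measure is $d\Omega\,dn\,dx$. The last integral equals $\int W\Sigma^2(v-v_*)\cdot n\,\mu\mu_*$. The cross term in $\Sigma^2$ drops out because $h$ has mean zero, and the two squares give $2\int\la vh,h\ra\cdot(\int nW\,dn)\,dx$. Therefore
\begin{equation}\label{ident}
(\cA_\rho(\rho h),h)=\frac14\int W(\Sigma'-\Sigma)^2+\frac12\int\cG[\rho]\cdot\la vh,h\ra\,dx .
\end{equation}
The same computation for $\rho=\bar\rho$ and $h=e^{ik\cdot x}z(v)$ gives
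\begin{align*}
\RE\la\cA(k)z,z\ra&=\frac\gamma4\iint\big|e^{-ik\cdot n/2}\delta z+e^{ik\cdot n/2}\delta_*z\big|^2d\Omega\,dn\\
&=\frac\gamma4\iint\Big\{\cos^2\tfrac{k\cdot n}2\,|\delta z+\delta_*z|^2+\sin^2\tfrac{k\cdot n}2\,|\delta z-\delta_*z|^2\Big\}d\Omega\,dn .
\end{align*}
Here the mixed term vanishes because it is odd under $(v,v_*,n)\mapsto(v',v_*',-n)$. Since $W\ge c$, \eqref{coervar} will follow from \eqref{ident}, \eqref{coer} and Plancherel's theorem.

Let $|k|\le1$. The cosine term controls $|z^\perp|_\nu^2$ by \eqref{gap}. For $z=b\cdot v+\theta e$ we have
\[
\delta z=-\delta_*z=-\big((v-v_*)\cdot n\big)\big(b\cdot n+\tfrac\theta2(v+v_*)\cdot n\big),
\]
so that $\int|\delta z|^2d\Omega\simeq|b\cdot n|^2+|\theta|^2$. For general $z$, the sine term is therefore at least $c|k|^2|\PP z|^2-C|z^\perp|_\nu^2$. This proves \eqref{coer} for $|k|\le1$.

Let $|k|\ge1$. The form is at least $c\int\sin^2(k\cdot n)I_n\,dn$, where $I_n=\int|\delta z|^2d\Omega$. Write $v=v_\perp+sn$, and let $z(s)=z(v_\perp+sn)$. Then
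\[
I_n=\tfrac12\,\mathbb E\big[|s-s'|\,|z(s)-z(s')|^2\big],
\]
with $v_\perp,s,s'$ independent standard Gaussian variables. Given $s,s'$, a third such variable $s''$ is at distance at least $\frac14$ from both with probability at least $\frac12$. The triangle inequality through $s''$ gives $\mathbb E|z(s)-z(s')|^2\lesssim I_n$. Next, use $|s|\le|s-s'|+1$ on $\{|s'|\le1\}$ to get $\mathbb E[|s||z(s)|^2]\lesssim I_n+|z|^2$. By tensorization of the variance, $|z|_\nu^2\lesssim\sum_iI_{n_i}$ for every orthonormal basis $n_1,n_2,n_3$. For a random basis, $k\cdot n_i$ is uniform on $[-|k|,|k|]$. So with probability at least $\frac12$, all three numbers $\sin^2(k\cdot n_i)$ exceed an absolute constant. Averaging proves \eqref{coer}.

Finally, by Lemma \ref{lem:tri}, $\partial_v^J\cL z-\cL\partial_v^Jz$ contains only lower derivatives of $z$. The projection of $\partial_v^Jz$ on $1,v,e$ is bounded by $C|z|$, by integration by parts. So \eqref{coerJ} follows from \eqref{coer} and \eqref{tri}.
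\end{proof}

\subsection{Macroscopic estimates}
As forms on functions of mean zero with $|z|_\nu<\infty$, Taylor's formula gives
\[
\cA(k)=L+i\cA_1(k)+\cA_2(k)+O(|k|^3),\qquad \cA(k)=L+i\cA_1(k)+O(|k|\lambda),
\]
for all $k$. Here $\cA_j$ is real and homogeneous of degree $j$ in $k$. The operator $\cA_1$ is symmetric, since the left side of \eqref{coer} is even in $k$. All these operators are covariant under $O(3)$.

\begin{lemma}\label{lem:CE}
For $h=b\cdot v+\theta e$, let $\mathcal C(k)h=-L^{-1}(\cA_1h)^\perp$, taken orthogonal to $1,v,e$. Then $\mathcal C(k)h\in H^1_v$, and
\begin{equation}\label{Euler}
\PP\cA_1h=\alpha\big(\theta\,k\cdot v+\tfrac23(k\cdot b)e\big).
\end{equation}
There are $\eta,\chi>0$ and $\eta'\in\R$ such that
\begin{equation}\label{CE}
\cA(h+i\mathcal Ch)=\big\{i\alpha\theta k+\eta|k|^2b+\eta'(k\cdot b)k\big\}\cdot v+\tfrac23\big\{i\alpha k\cdot b+\chi|k|^2\theta\big\}e+Z,
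\end{equation}
where $|\PP Z|\lesssim|k|^3|h|$ and $|Z|_{-\nu}\lesssim(|k|^2+|k|^3)|h|$. For all $z$ of mean zero,
\begin{equation}\label{heat}
\big|\la\cA(k)z,e\ra-i\alpha k\cdot\la z,v\ra\big|\lesssim|k|\,|z|_D .
\end{equation}
\end{lemma}

\begin{proof}
A Gaussian integration in \eqref{weak} gives $\la q_n(1,b\cdot v),e\ra=-\frac12b\cdot n$. Hence
\[
\la\cA_1(b\cdot v),e\ra=k\cdot b+\frac\gamma2\int(k\cdot n)(b\cdot n)\,dn=\alpha\,k\cdot b .
\]
Symmetry, parity and $|e|^2=\frac32$ now give \eqref{Euler}. For \eqref{heat}, treat $z^\perp$ with $\cA-L=O(|k|)$ and $\PP z$ with \eqref{Euler}.

The expansion of $\cA$ gives \eqref{CE}, with the second order terms defined by
\[
\PP\cA_2h+\PP\cA_1L^{-1}(\cA_1h)^\perp=\{\eta|k|^2b+\eta'(k\cdot b)k\}\cdot v+\tfrac23\chi|k|^2\theta e .
\]
This form is forced by covariance. By \eqref{coer}, $\RE\la\cA_2h,h\ra\ge c|k|^2|h|^2$, and the second operator on the left is nonnegative. So $\eta,\chi>0$.

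For the regularity, let $y=(\cA_1h)^\perp$. Lemma \ref{lem:tri} gives $|y|_{-\nu}+|\nabla_vy|_{-\nu}<\infty$. Let $z_R$ be the Galerkin approximation of $L^{-1}y$ by polynomials of degree at most $R$ that are orthogonal to $1,v,e$. Test with $z_R$ and with $\partial_{v_i}^*\partial_{v_i}z_R$. Then \eqref{gap} and \eqref{coerJ} bound $|\nabla_vz_R|_\nu$ uniformly in $R$.
\end{proof}

The next lemma identifies the slow variable.

\begin{lemma}\label{lem:psi}
There is $k_0\in(0,1]$ such that for $0<|k|\le k_0$ there is $\psi=\psi(k)$ of mean zero with
\begin{equation}\label{psi}
|\psi-e/\alpha|_\nu\lesssim|k|,\qquad d(k):=-\la ik\cdot v,\psi\ra=m|k|^2+O(|k|^3),
\end{equation}
and $\RE d\ge\frac m2|k|^2$. For any solution of \eqref{F}, the function $\hat s=\hat a-\la\hat g,\psi\ra$ satisfies
\begin{equation}\label{slow}
\partial_t\hat s+d\kappa\,\hat s=-d\kappa\la\hat g,\psi\ra-\la\hat S,\psi\ra .
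\end{equation}
\end{lemma}

\begin{proof}
By \eqref{coer} and the Lax--Milgram theorem there is a unique $\psi$ such that
\[
\la\cA(k)z,\psi\ra=ik\cdot\la z,v\ra\qquad\text{for all $z$ of mean zero.}
\]
This gives \eqref{slow}. Put $\psi_1=\psi-e/\alpha$. By \eqref{heat}, $|\la\cA z,\psi_1\ra|\lesssim|k||z|_D$. The choice $z=\psi_1$ gives $|\psi_1^\perp|_\nu\lesssim|k|$ and $|\PP\psi_1|\lesssim1$. The choices $z=e$ and $z=k\cdot v/|k|$ then give $|\la\PP\cA_1z,\psi_1\ra|\lesssim|k|^2$. By \eqref{Euler}, the components of $\psi_1$ along $e$ and $k\cdot v/|k|$ are $O(|k|)$. By uniqueness, $\psi$ is invariant under rotations about $k$, so $\la\psi_1,v\ra$ is parallel to $k$. Thus $|\psi_1|_\nu\lesssim|k|$. Finally take $z=e+i\mathcal Ce$. Then \eqref{CE} gives $0=-\alpha d+\chi|k|^2/\alpha+O(|k|^3)$.
\end{proof}

\begin{lemma}\label{lem:energy}
There is a quadratic form $E\simeq|\hat a|^2+|\hat g|^2$, uniformly in $k$, with the following property. Suppose that \eqref{F} holds, and that $R_1,R_2\ge0$ satisfy
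\begin{equation}\label{R}
|\hat S|_{-\nu}\le R_1,\qquad|\PP\hat S|\le\lambda R_1+R_2,\qquad|\la\hat S,\psi\ra|\le\lambda^2R_1+R_2,
\end{equation}
the last inequality for $|k|\le k_0$ only. Then, with $D=\lambda^4|\hat a|^2+|\hat g|_D^2$,
\begin{equation}\label{ED}
\partial_tE+cD\le CR_1^2+CE^{1/2}R_2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{F} and \eqref{coer},
\begin{equation}\label{basic}
\tfrac12\partial_t\big(\kappa|\hat a|^2+|\hat g|^2\big)+c|\hat g|_D^2\le\RE\la\hat S,\hat g\ra,
\end{equation}
and the right side is at most $CR_1|\hat g|_D+R_2|\hat g|$. For $|k|\le k_0$, \eqref{slow} and $\kappa\ge c_0|k|^2$ give
\[
\partial_t|\hat s|^2+c\kappa|k|^2|\hat s|^2\le C|k|^2|\hat g|^2+CR_1^2+C|\hat s|R_2 .
\]
For $|k|>k_0$ we use the usual interactive functional $\mathcal I=(1+|k|^2)^{-1}\RE(\hat b\cdot\overline{ik\hat a})$. We have $\partial_t\hat b+ik\kappa\hat a=\la\hat S-\cA\hat g,v\ra$, $|\la\cA\hat g,v\ra|\lesssim|k||\hat g|_\nu$ and $\kappa\ge c$. Hence
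\begin{equation}\label{inter}
\partial_t\mathcal I+c|\hat a|^2\le C|\hat g|_D^2+C|\la\hat S,v\ra|^2 .
\end{equation}
Let $E$ be $\kappa|\hat a|^2+|\hat g|^2$ plus a small multiple of $|\hat s|^2$ for $|k|\le k_0$, or of $\mathcal I$ for $|k|>k_0$. Since $|k|^2|\hat g|^2\lesssim|\hat g|_D^2$ for $|k|\le k_0$, we obtain \eqref{ED}.
\end{proof}

We close this section with two facts whose proofs are in the Appendix. Put
\begin{gather*}
X=\|\nabla a\|_{H^2}+\|g\|_{H^3},\qquad\cD_0=\|\Lambda^2a\|^2+\|g\|_D^2,\\
\cD_3=\|\nabla^3a\|^2+\sum_{1\le|I|\le3}\|\partial^I_xg\|_\nu^2+\|g^\perp\|_{H^3_\nu}^2 .
\end{gather*}
By \eqref{E1}, $\|f\|_{L^1_k}\lesssim X$.

\begin{lemma}\label{lem:high}
There is a functional
\[
\cE\simeq\|\kappa(D)^{1/2}\nabla^3a\|^2+\|\nabla^3g\|^2+\sum_{|J|\ge1,\ |I|+|J|\le3}\|\partial^I_Jg^\perp\|^2
\]
such that, as long as $|\beta-\beta_*|+X$ is small enough,
\begin{equation}\label{high}
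\frac d{dt}\cE+c\cD_3\le C\cD_0 .
\end{equation}
\end{lemma}

\begin{proposition}\label{prop:local}
There are $\delta_0,T_0>0$ such that, if $f_0\in H^3$ and $|\beta-\beta_*|+X(0)\le\delta_0$, then \eqref{sys} has a unique solution in $C([0,T_0];H^3)\cap L^2(0,T_0;H^3_\nu)$. It satisfies $X\lesssim X(0)$, and $F\ge0$ if $F_0\ge0$.
\end{proposition}

\section{A priori estimates up to the spinodal}

In this section $\beta=\beta_*$, and we prove Theorem \ref{thm:stab}. For a solution on $[0,T]$ and $j=0,1$, set
\begin{gather*}
A_j(k)=\sup_{t\le T}(1+t)^jE^{1/2}+\Big(\int_0^T(1+t)^{2j}D\,dt\Big)^{1/2},\\
\mathsf b=|\hat a|+\lambda^{-1}|\hat g|_\nu+|\nabla_v\hat g|,\qquad B(k)=\|\mathsf b(\cdot,k)\|_{L^2(0,T)} .
\end{gather*}
The a priori assumption is
\begin{equation}\label{apriori}
\mathcal N(T):=\sup_{t\le T}X(t)+\|f\|_{L^1_kL^\infty_T}+\|B\|_{L^1}\le\delta,
\end{equation}
with $\delta>0$ small. Let $\mathsf M$ be $\sm$ with $|\hat f|$ replaced by $\sup_{t\le T}|\hat f|$. Its mass is at most $2$.

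These quantities are finite for a local solution. Indeed, $\|B\|_{L^1}\lesssim T^{1/2}\sup_t\|f\|_{H^3}$, because $\lambda^{-1}(1+|k|)^{-2}\in L^2(\R^3)$. By Lemma \ref{lem:four},
\[
|\hat S|_{-\nu}\lesssim\sm*|\hat f|*(|\hat a|+|\hat g|_{H^1_v}).
\]
The right side is bounded in $L^\infty_k$ and in $(1+|k|)^{-2}L^2_k$, uniformly on $[0,T]$. So Lemma \ref{lem:energy}, with $R_1=R_2=C|\hat S|_{-\nu}$, shows that $A_j\in L^1\cap L^p$. By dominated convergence, $\mathcal N$ is continuous in $T$, and $\mathcal N(0)\lesssim\|f_0\|_{H^3}$.

\subsection{$L^1_k$-$L^p_k$ estimates}

\begin{lemma}\label{lem:R}
The inequalities \eqref{R} hold with
\[
R_1=C\,\sm*E^{1/2}*\mathsf b,\qquad R_2=C\,\sm*D^{1/2}*\mathsf b .
\]
\end{lemma}

\begin{proof}
The bound on $|\hat S|_{-\nu}$ was just recalled. We check the other two bounds for each part of $S$.

By \eqref{Gamma}, $|\hat\cG_2|\lesssim\lambda R_1$. Since $\la v,e\ra=0$, \eqref{psi} gives $|\la v,\psi\ra|\lesssim\lambda$. Hence $|\la v\cdot\hat\cG_2,\psi\ra|\lesssim\lambda^2R_1$. This is the null structure.

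For any $Z$, \eqref{psi} gives $|\la Z,\psi\ra|\lesssim|\PP Z|+\lambda|Z|_{-\nu}$. We apply this to $N$ and $V$. By Lemma \ref{lem:four} and the subadditivity of $\lambda$,
\[
|\PP\hat N|+\lambda|\hat N|_{-\nu}+|\PP\hat V|\lesssim\sm*\big\{|\hat f|*(\lambda|\hat g|_\nu)+(\lambda|\hat f|)*|\hat g|_\nu\big\}.
\]
In the last convolution use $\lambda(k_1)\le\lambda(k_2)+\lambda(k_1)^2/\lambda(k_2)$. The right side is then bounded by
\[
C\,\sm*\big\{|\hat f|*(\lambda|\hat g|_\nu)+(\lambda^2|\hat f|)*(\lambda^{-1}|\hat g|_\nu)\big\}.
\]
This is at most $CR_2$, because $\lambda|\hat g|_\nu+\lambda^2|\hat f|\lesssim D^{1/2}$ and $|\hat f|+\lambda^{-1}|\hat g|_\nu\lesssim\mathsf b$. Finally, $\lambda(k)\lambda(k_1)\le\lambda(k)^2+\lambda(k_1)^2$ gives
\[
\lambda|\hat V|\lesssim\lambda^2\big(|\hat a|*|\hat g|_{H^1_v}\big)+(\lambda^2|\hat a|)*|\hat g|_{H^1_v}\lesssim\lambda^2R_1+R_2 .\qedhere
\]
\end{proof}

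\begin{lemma}\label{lem:close}
Under \eqref{apriori}, we have $\|A_0\|_{L^q}\lesssim\|f_0\|_{L^q_k}$ for $1\le q\le p$, and
\begin{equation}\label{close}
\mathcal N(T)\lesssim\|f_0\|_{H^3}+\|f_0\|_{L^p_k}.
\end{equation}
\end{lemma}

\begin{proof}
The inequalities of Minkowski and Cauchy--Schwarz in time give
\begin{equation}\label{Rj}
\|(1+t)^jR_1\|_{L^2(0,T)}+\|(1+t)^jR_2\|_{L^1(0,T)}\lesssim\mathsf M*A_j*B .
\end{equation}
Integrating \eqref{ED}, we get $A_0\lesssim|\hat f_0|+\mathsf M*A_0*B$. By Young's inequality, the last term has $L^q$ norm at most $C\delta\|A_0\|_{L^q}$, and it is absorbed.

The case $q=2$ gives $\sup_t\|f\|^2+\int_0^T\cD_0\,dt\lesssim\|f_0\|^2$. By Lemma \ref{lem:high},
\[
\sup_{t\le T}X^2+\int_0^T\cD_3\,dt\lesssim\|f_0\|_{H^3}^2 .
\]
It remains to estimate $B$. We have $\mathsf b\lesssim\lambda^{-2}D^{1/2}+|\nabla_v\hat g^\perp|$. Let $p'$ be the conjugate exponent of $p$. Then
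\[
\|B\|_{L^1}\lesssim\|A_0\|_{L^1}+\big\||k|^{-2}\big\|_{L^{p'}(|k|\le1)}\|A_0\|_{L^p}+\Big(\int_0^T\|\nabla_vg^\perp\|^2_{H^2_x}dt\Big)^{1/2}.
\]
The $L^{p'}$ norm is finite precisely when $p>3$. This proves \eqref{close}.
\end{proof}

\subsection{Time-weighted estimates}
As in \cite{KNN}, we use a weight stronger than the true decay and let the bound grow with $T$. This gives the rate without loss.

\begin{lemma}\label{lem:time}
Under \eqref{apriori}, for $1\le q\le p$,
\[
\|A_1\|_{L^q}\lesssim(1+T)^{1-\frac34(\frac1q-\frac1p)}\big(\|f_0\|_{L^q_k}+\|f_0\|_{L^p_k}\big).
\]
\end{lemma}

\begin{proof}
Multiplying \eqref{ED} by $(1+t)^2$ produces the extra term $2(1+t)E$. Since $D\gtrsim\lambda^4E$, this term is absorbed where $(1+t)\lambda^4$ exceeds a large constant. Its integral over the remaining times is at most $C\min\{1+T,\lambda^{-4}\}^2A_0^2$. With \eqref{Rj},
\begin{equation}\label{A1}
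A_1\lesssim|\hat f_0|+\min\{1+T,\lambda^{-4}\}A_0+\mathsf M*A_1*B .
\end{equation}
The last term is absorbed in $L^q$. Let $1/r=1/q-1/p$. By H\"older's inequality, the middle term has $L^q$ norm at most
\[
\|A_0\|_{L^q}+\big\|\min\{1+T,|k|^{-4}\}\big\|_{L^r}\|A_0\|_{L^p}\lesssim\|A_0\|_{L^q}+(1+T)^{1-\frac3{4r}}\|A_0\|_{L^p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
For small $\eps_0$, \eqref{close} improves \eqref{apriori}. By continuity and Proposition \ref{prop:local}, the solution is global and nonnegative, and \eqref{apriori} holds for all $T$. Lemmas \ref{lem:close} and \ref{lem:time} give \eqref{bound} and \eqref{decay}. The constants depend only on $U,Y,p,c_0$ and the range of $(\bar\rho,\beta)$.

We turn to \eqref{profile}. Fix $t_0$, and let $f^\circ$ solve \eqref{F} with $S=0$ and $f^\circ(t_0)=f(t_0)$. The difference $f-f^\circ$ solves \eqref{F} with the source $S$ and with zero data at $t_0$. So Lemma \ref{lem:energy} applies to it with the same $R_1,R_2$. On $[t_0,T]$, \eqref{Rj} holds with $B$ replaced by $B_{t_0}=\|\mathsf b\|_{L^2(t_0,\infty)}$. The proofs of Lemmas \ref{lem:close} and \ref{lem:time} then give
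\begin{equation}\label{difflin}
\|f(t)-f^\circ(t)\|_{L^1_k}\lesssim\|B_{t_0}\|_{L^1}(1+t)^{-3/4}\qquad(t\ge t_0).
\end{equation}
By dominated convergence, $\|B_{t_0}\|_{L^1}\to0$ as $t_0\to\infty$.

Next we find the limit of $\hat s(t_0,k)$ as $k\to0$. By Lemma \ref{lem:four} and \eqref{psi},
\[
\la\hat S,\psi\ra=-\alpha^{-1}\widehat{\nabla\Phi\cdot b}+O(|k|).
\]
Also $\int\nabla\Phi\cdot b\,dx=\frac12\frac d{dt}\int\Phi a\,dx$, by the continuity equation. So \eqref{slow} gives
\[
\lim_{k\to0}\hat s(t_0,k)=M+\frac1{2\alpha}\int(\Phi a)(t_0)\,dx=:M_{t_0}.
\]
By \eqref{decay} with $q=2$, $M_{t_0}\to M$ as $t_0\to\infty$.

Finally consider $f^\circ$. By \eqref{ED}, $|\hat f^\circ(t)|\lesssim e^{-c\lambda^4(t-t_0)}|\hat f(t_0)|$. So the frequencies $|k|>k_0$ are exponentially small. For $|k|\le k_0$ we have $\kappa=K|k|^2+O(|k|^3)$. Hence \eqref{F} and \eqref{coer} give
\[
|\hat g^\circ(t)|\lesssim e^{-c|k|^2(t-t_0)}+|k| .
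\]
Then \eqref{slow} gives $\hat s^\circ(t)=e^{-d\kappa(t-t_0)}\hat s(t_0)+O(|k|^2+t|k|^5)$. For fixed $\xi\ne0$ we conclude that $\hat f^\circ(t,t^{-1/4}\xi)\to M_{t_0}e^{-mK|\xi|^4}$ in $L^2_v$. By dominated convergence in $\xi$,
\[
t^{3/4}\|f^\circ(t)-M_{t_0}G(t)\|_{L^1_k}\to0 .
\]
Combine this with \eqref{difflin} and let $t_0\to\infty$.
\end{proof}

\section{A priori estimates for the long wave limit}

In this section we prove Theorem \ref{thm:limit} and Corollary \ref{cor}. Constants may depend on $\phi$, $T$, $\beta_1$ and $C_0$. In both cases $\sigma\le\eps$ and $\sigma^{\ell-1}=\eps^2$. Put $\varrho=\sigma\eps^{1/2}$. Since $\kappa(0)=0$, we have $\kappa\simeq\lambda^2$.

\subsection{The approximate solution}
We write $\cO(\varsigma)$ for a function $\varsigma Z^\eps(\eps^4t,\eps x)$ with $Z^\eps$ bounded in $C^1([0,T];H^N)$ for every $N$. Functions of $v$ are measured here in $|\cdot|_{-\nu}$. A derivative or finite difference in $x$ gains a factor $\eps$. We have $\|\cO(\varsigma)\|_{L^q}\lesssim\varsigma\eps^{-3/q}$ for $q\ge2$, and $\|\cO(\varsigma)\|_{L^1_k}\lesssim\varsigma$. Since $\nabla\Delta^{-1}$ maps $L^1\cap H^N$ to $H^N$ in three dimensions,
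\begin{equation}\label{prod}
\cO(\varsigma_1)\cO(\varsigma_2)=\nabla\cdot\cO(\varsigma_1\varsigma_2/\eps).
\end{equation}
Define
\[
(\tilde a,\tilde u,\tilde\omega,\tilde{\mathsf p})(t,x)=(\sigma\phi,\ \sigma\eps^2u,\ \sigma\eps^2\omega,\ \sigma\eps^3\mathsf p)(\eps^4t,\eps x),
\]
and put $\tilde\rho=\bar\rho+\tilde a$, $\tilde\Phi=\beta U*\tilde a$. These functions solve \eqref{CHS} with $\tau$ replaced by $\eps^2\tau$.

\begin{lemma}\label{lem:force}
There is $p_1=\cO(\sigma\eps^3)$ such that
\[
\cG[\tilde\rho]=\nabla(\tilde\omega+p_1)+K'\nabla\cdot(\nabla\tilde a\otimes\nabla\tilde a)+\nabla\cdot\cO(\sigma\eps^4).
\]
\end{lemma}

\begin{proof}
We drop the tildes. In the collisional term of \eqref{Gform},
\[
H_n=\rho^2Y+\tfrac14Y\big(\rho\,\partial_n^2\rho-(\partial_n\rho)^2\big)+\cO(\sigma\eps^4).
\]
So, up to $\nabla\cdot\cO(\sigma\eps^4)$, this term equals
\[
\frac12\nabla\cdot\int n\otimes n\,(\rho^2Y+n\cdot\mathcal Mn)\,dn=\frac{2\pi}3\nabla(\rho^2Y)+\frac{2\pi}{15}\big(2\nabla\cdot\mathcal M+\nabla\operatorname{tr}\mathcal M\big).
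\]
Here
\begin{align*}
\mathcal M&=\tfrac1{24}\nabla^2(\rho^2Y)+\tfrac14Y(\rho\nabla^2\rho-\nabla\rho\otimes\nabla\rho)\\
&=\nabla^2Z(\rho)-\tfrac14(2Y+\rho Y')\nabla\rho\otimes\nabla\rho,
\end{align*}
with $Z'=\frac1{24}(\rho^2Y)'+\frac14\rho Y$. Thus the only part that is not a gradient is
\[
-\tfrac\pi{15}\nabla\cdot\{(2Y+\rho Y')\nabla a\otimes\nabla a\}.
\]
For the Vlasov term, $U*a=\hat U(0)a-K_U\Delta a+\cO(\sigma\eps^3)$, and
\[
-a\nabla\Delta a=\nabla\cdot(\nabla a\otimes\nabla a)-\nabla\big(a\Delta a+\tfrac12|\nabla a|^2\big).
\]
The error $a\nabla\cO(\sigma\eps^3)$ is handled by \eqref{prod}. Freezing the coefficients at $(\bar\rho,\beta_*)$ gives the term with $K'$. When $\ell=2$, the term $\nabla a\otimes\nabla a$ is itself $\cO(\sigma\eps^4)$. The remaining terms are the gradient of
\[
P_\beta(\rho)-P_\beta(\bar\rho)-K\Delta a+\cO(\sigma\eps^3)=\eps^2\tau a+\zeta a^\ell-K\Delta a+\cO(\sigma\eps^3).\qedhere
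\]
\end{proof}

We now set
\[
\tilde b=\tilde\rho\tilde u-m\nabla\tilde\omega,\qquad\tilde\theta=\frac{\tilde{\mathsf p}-\tilde\omega-p_1}{\alpha(\tilde\rho)},\qquad\tilde h=\tilde b\cdot v+\tilde\theta e,\qquad\tilde g=\tilde h+i\mathcal C(D)\tilde h .
\]
Then $\tilde g$ is real. By Lemma \ref{lem:CE}, $\tilde g=\cO(\sigma\eps^2)$ and $\tilde g^\perp=\cO(\sigma\eps^3)$, even with values in $H^1_v$.

\begin{lemma}\label{lem:res}
We have $\partial_t\tilde a+\nabla\cdot\tilde b=0$. The residual $\mathcal R=\partial_t\tilde g+\cA_{\tilde\rho}\tilde g+v\cdot\cG[\tilde\rho]$ satisfies, for all $z$ of mean zero,
\[
|(\mathcal R,z)|\lesssim\eps^2\varrho\|z\|_D+\eps^4\varrho\|z\| .
\]
\end{lemma}

\begin{proof}
The first claim is the Cahn--Hilliard equation. Also $\|\partial_t\tilde g\|\lesssim\eps^4\varrho$. Call a term admissible if it is $\cO(\sigma\eps^4)$ and its moments against $v,e$ are $\nabla\cdot\cO(\sigma\eps^4)$. The pairing of an admissible term with $z$ is $O(\eps^2\varrho\|z\|_D)$. We show that $\cA_{\tilde\rho}\tilde g+v\cdot\cG[\tilde\rho]$ is admissible.

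The term $\cA\tilde g$ is given by \eqref{CE}, with $Z$ admissible. The Vlasov term is $\frac23(\nabla\tilde\Phi\cdot\tilde b)e$ plus an admissible term. The collisional part of $\cA_{\tilde\rho}-\cA$ applied to $\tilde g^\perp$ is admissible by \eqref{cons}. Applied to $\tilde h$, it is $\cO(\sigma^2\eps^3)$, because it vanishes when all translations are removed. Its moments have the form \eqref{cons}. Removing the translations inside $W_n$ changes them by $\nabla\cdot\cO(\sigma^2\eps^3)$. The leading term is then the collisional part of \eqref{Euler}, with $\gamma\tilde h$ replaced by $(\tilde\rho Y(\tilde\rho)-\gamma)\tilde h$. Altogether, up to admissible terms,
\begin{align*}
\cA_{\tilde\rho}\tilde g+v\cdot\cG[\tilde\rho]={}&\big\{\nabla(\alpha(\tilde\rho)\tilde\theta)+\cG[\tilde\rho]-\eta\Delta\tilde b-\eta'\nabla\nabla\cdot\tilde b\big\}\cdot v\\
&+\tfrac23\big\{\nabla\cdot(\alpha(\tilde\rho)\tilde b)+\nabla\tilde\Phi\cdot\tilde b-\chi\Delta\tilde\theta\big\}e .
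\end{align*}
We have $\tilde b=\bar\rho\tilde u+\cO(\sigma\eps^3)$. So the first bracket is $\nabla\cdot\cO(\sigma\eps^4)$, by Lemma \ref{lem:force} and the Stokes equation. By \eqref{prod}, the second bracket is
\[
\tilde u\cdot\big\{\nabla(\tilde\rho\alpha(\tilde\rho))+\tilde\rho\nabla\tilde\Phi\big\}-(\alpha m-\chi/\alpha)\Delta\tilde\omega+\nabla\cdot\cO(\sigma\eps^4).
\]
The middle term vanishes, since $m=\chi/\alpha^2$. The factor in braces is $\nabla P_\beta(\tilde\rho)+\cO(\sigma\eps^3)=\cO(\sigma\eps^3)$, and \eqref{prod} applies again.
\end{proof}

\subsection{Estimates of the remainder}
Let $r=a-\tilde a$, $w=g-\tilde g$ and $\sj=\la w,v\ra$. Put
\[
\sE=\|w\|^2+\|\Lambda r\|^2+\eps^2\|r\|^2,\qquad\sD=\|w\|_D^2+\|\Lambda^3r\|^2 .
\]
The a priori assumption is
\begin{equation}\label{apriori2}
\sE^{1/2}+\|\nabla^3a\|+\|g\|_{H^3}\le\sigma .
\end{equation}
It gives $\|\nabla r\|_{H^2}\lesssim\sigma$. Therefore
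\begin{equation}\label{sizes}
\|r\|_{L^1_k}+\|a\|_{L^1_k}+\|\nabla a\|_{L^3\cap L^\infty}\lesssim\sigma,\qquad X\lesssim\eps^{1/2}.
\end{equation}
By Lemma \ref{lem:four} and $\kappa\lesssim\lambda^2$ we also get
\begin{equation}\label{sizes2}
\|\cG[\rho]\|_{H^2}+\|\partial_t\rho\|_{H^2}\lesssim\eps .
\end{equation}
At densities within $C\sigma$ of $\bar\rho$ we have $|P_\beta'|\lesssim\eps^2$ and $|P_\beta''|\lesssim\eps^2/\sigma$. So $p_r=P_\beta(\rho)-P_\beta(\tilde\rho)=r\int_0^1P'_\beta(\tilde\rho+sr)\,ds$ satisfies, by \eqref{E2},
\begin{equation}\label{pr}
\|p_r\|\lesssim\eps^2\|r\|,\qquad\|\Lambda p_r\|\lesssim\eps^2\|\Lambda r\| .
\end{equation}

Call a quantity \emph{negligible} if, for every $\delta>0$ and all small $\eps$, it is bounded by $\delta\sD+C_\delta\eps^4(\sE+\varrho^2)$. Put
\[
\sL=\eps\|\Lambda^2r\|+\eps^2(\sE^{1/2}+\varrho)+\eps\sD^{1/2}.
\]
Since $\|\Lambda^2r\|^2\le\|\Lambda r\|\|\Lambda^3r\|$, the quantities $\sL^2$ and $\sL\sD^{1/2}$ are negligible.

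Let $\mathcal H[a]=\cG[\rho]-\nabla\kappa(D)a-\nabla\Theta P_\beta(\rho)$ and $\Pi=\kappa(D)r+\Theta p_r$. The remainder solves
\begin{equation}\label{rem}
\partial_tr+\nabla\cdot\sj=0,\qquad\partial_tw+\cA_\rho w+v\cdot\nabla\Pi=\mathsf S,
\end{equation}
where
\[
\mathsf S=\cQ_\rho(g,g)-(\cA_\rho-\cA_{\tilde\rho})\tilde g-v\cdot(\mathcal H[a]-\mathcal H[\tilde a])-\mathcal R .
\]

\begin{lemma}\label{lem:S}
Under \eqref{apriori2}, for all $z$ of mean zero,
\begin{equation}\label{S}
|(\mathsf S,z)|\lesssim\sL\|z\|_D+\eps^4\varrho\|z\| .
\end{equation}
Moreover,
\begin{equation}\label{PB}
\|\PP(\cA_\rho-\cA)w\|\lesssim\eps\|w\|_D .
\end{equation}
\end{lemma}

\begin{proof}
In the collision terms we use \eqref{tri} against $z^\perp$ and \eqref{cons} against $\PP z$. By \eqref{E2} and $\|\tilde g\|_D\lesssim\eps\varrho$,
\[
|(\cQ_\rho(g,g),z)|\lesssim\|g\|_{H^3}\|g\|_D\|z\|_D\lesssim\eps(\eps\varrho+\sD^{1/2})\|z\|_D .
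\]
With values in $H^1_v$, we have $\|\tilde g\|_{L^\infty_x}\lesssim\eps^3$ and $\|\tilde g\|_{L^3_x}\lesssim\eps^2$. So the collisional part of $(\cA_\rho-\cA_{\tilde\rho})\tilde g$ contributes $O(\eps^3\|r\|\|z\|_D)$. By \eqref{E2}, the Vlasov part contributes $O(\eps^2\|\Lambda r\|\|z\|_D)$.

The linear part of $\mathcal H$ has the symbol
\[
ik(\beta-\beta_*)\bar\rho\Big(\hat U(k)-\frac{\hat U(0)}{1+|k|^2}\Big)=O(\eps^2\lambda^3).
\]
The other parts obey the second bound in \eqref{Gamma}. Expand them with $a=\tilde a+r$. Each term of $\mathcal H[a]-\mathcal H[\tilde a]$ contains a factor $r$, and $\lambda^2$ falls on a factor $r$ or on a factor $\tilde a$. By Young's inequality and \eqref{sizes},
\[
\|\Lambda^{-1}(\mathcal H[a]-\mathcal H[\tilde a])\|\lesssim\eps\|\Lambda^2r\|+\|\Lambda^2\tilde a\|_{L^1_k}\|r\|\lesssim\sL .
\]
With Lemma \ref{lem:res}, this proves \eqref{S}.

For \eqref{PB}, use \eqref{cons}. The collisional part is bounded by terms $\|\Lambda(hw)\|_\nu$ with $\|h\|_{L^\infty}+\|\nabla h\|_{L^3}\lesssim\eps$. The Vlasov part is bounded by $C\|\nabla\Phi\cdot\sj\|$. Now apply \eqref{E2} and \eqref{sizes}.
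\end{proof}

\begin{lemma}\label{lem:rem}
Under \eqref{apriori2}, there is $\sE_*\simeq\sE$ such that, for small $\eps$,
\begin{equation}\label{Estar}
\frac d{dt}\sE_*+c\sD\le C\eps^4(\sE_*+\varrho^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathsf Z=|\cG[\rho]|+|\partial_t\rho|$. Split $\PP h$ into low and high frequencies, and use \eqref{sizes2} and $\|z\|_{L^4}^2\lesssim\|z\|^{1/2}\|\nabla z\|^{3/2}$. This gives
\begin{equation}\label{L4}
\int\mathsf Z|h|_\nu^2\,dx\lesssim\eps\|h\|_D^2+\eps\|h\|^{1/2}\|h\|_D^{3/2}.
\end{equation}
The right side is negligible if $\|h\|^2\lesssim\sE$ and $\|h\|_D^2\lesssim\sD$. The same holds for scalar functions, with $\|\Lambda h\|$ in place of $\|h\|_D$. We shall also use $|(z,\nabla\cdot\sj)|\lesssim\|z\|_{H^1}\|\Lambda\sj\|$.

\medskip
\noindent\textbf{Step 1: Dissipation of $w$.}
Pair \eqref{rem} with $h=w/\rho$. By \eqref{E2}, $\|h\|_D\simeq\|w\|_D$. By \eqref{coervar}, \eqref{S} and \eqref{L4},
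\[
\frac d{dt}\int\frac{|w|^2}{2\rho}\,dx+c\|w\|_D^2+(\nabla\Pi,\sj/\rho)\le\text{negligible}.
\]
The continuity equation gives
\[
(\nabla\Pi,\sj/\rho)=(\Pi/\rho,\partial_tr)+(\Pi,\sj\cdot\nabla\rho/\rho^2).
\]
By \eqref{E2} and \eqref{pr}, the last term is $O(\eps\|\Pi\|\|\Lambda\sj\|)=O(\sL\sD^{1/2})$. Write $1/\rho=1/\bar\rho+c_\rho$, so that $\|c_\rho\|_{W^{1,\infty}}\lesssim\eps$. This splits $(\Pi/\rho,\partial_tr)$ into four terms.

The first is $\bar\rho^{-1}(\kappa r,\partial_tr)=\frac1{2\bar\rho}\frac d{dt}(\kappa r,r)$. The second is
\[
(c_\rho\Theta p_r,\partial_tr)=O(\eps^3\|r\|\|\Lambda\sj\|),
\]
which is negligible.

The third is $(c_\rho\kappa r,\partial_tr)$. Put $r_h=(1-\Theta)r$. The symbol of $\kappa-1+\Theta$ is $O(\lambda^2(1+|k|^2)^{-1})$, and $\partial_tr=\partial_tr_h-\Theta\nabla\cdot\sj$. Hence
\[
(c_\rho\kappa r,\partial_tr)=\frac12\frac d{dt}\int c_\rho r_h^2\,dx-\frac12\int r_h^2\,\partial_tc_\rho\,dx+O(\eps\|\Lambda^2r\|\|\Lambda\sj\|).
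\]
The second integral is negligible by \eqref{L4}, because $\|r_h\|^2\lesssim\sE$ and $\|\Lambda r_h\|^2\lesssim\sD$.

The fourth is $\bar\rho^{-1}(p_r,\partial_t\Theta r)$. Put
\[
\mathcal W=\int_0^{\Theta r}\{P_\beta(\tilde\rho+s)-P_\beta(\tilde\rho)\}\,ds,\qquad|\mathcal W|\lesssim\eps^2|\Theta r|^2 .
\]
Replacing $r$ by $\Theta r$ in $p_r$ costs $O(\eps^2\|\Lambda^2r\|\|\Lambda\sj\|)$. Also $\sup|P''_\beta|\,|\partial_t\tilde\rho|\lesssim\eps^6$. So
\[
(p_r,\partial_t\Theta r)=\frac d{dt}\int\mathcal W\,dx+O(\sL\sD^{1/2}+\eps^6\|r\|^2).
\]
We conclude that
\begin{equation}\label{step1}
\frac d{dt}\sE_1+c\|w\|_D^2\le\text{negligible},
\end{equation}
where
\[
\sE_1=\int\Big(\frac{|w|^2}{2\rho}+\frac{c_\rho r_h^2}2+\frac{\mathcal W}{\bar\rho}\Big)dx+\frac{(\kappa r,r)}{2\bar\rho}.
\]
Note that $c(\|w\|^2+\|\Lambda r\|^2)-C\eps^2\|r\|^2\le\sE_1\le C\sE$.

\medskip
\noindent\textbf{Step 2: Dissipation of $r$.}
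Pair \eqref{rem} with $z=v\cdot\nabla\Theta\kappa r$. We have $\|z\|_D+\|z\|_{H^1_x}\lesssim\|\Lambda^3r\|$. By $\kappa\simeq\lambda^2$ and \eqref{pr},
\[
(v\cdot\nabla\Pi,z)\ge c\|\Lambda^3r\|^2-C\eps^2\|\Lambda r\|\|\Lambda^3r\| .
\]
By $|\PP\cA(k)\hat w|\lesssim|k||\hat w|_\nu$ and \eqref{PB}, $|(\cA_\rho w,z)|\lesssim\|w\|_D\|\Lambda^3r\|$. Also $|(w,\partial_tz)|\lesssim\|\Lambda\sj\|^2$. With \eqref{S}, the functional $\sE_2=(w,z)$ satisfies
\begin{equation}\label{step2}
\frac d{dt}\sE_2+c\|\Lambda^3r\|^2\le C\|w\|_D^2+\text{negligible},\qquad|\sE_2|\lesssim\|w\|\|\Lambda r\| .
\end{equation}

\medskip
\noindent\textbf{Step 3: The $L^2$ norm of $r$.}
Let $s=r-\la w,e\ra/\alpha$. Then $\|\Lambda s\|+\eps\|s\|\lesssim\sE^{1/2}$, and
\[
\alpha\,\partial_ts=\{\la\cA w,e\ra-\alpha\nabla\cdot\sj\}+\la(\cA_\rho-\cA)w,e\ra-\la\mathsf S,e\ra .
\]
Pair this with $\eps^2\Theta^2s$, and use \eqref{heat}, \eqref{PB} and \eqref{S}. For $\sE_3=\eps^2\|\Theta s\|^2$ we get
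\begin{equation}\label{step3}
\frac d{dt}\sE_3\lesssim\eps^2\sE^{1/2}(\sD^{1/2}+\sL)+\eps^5\varrho\,\sE^{1/2},
\end{equation}
which is negligible. Moreover,
\[
\eps^2\|r\|^2\lesssim\sE_3+\eps^2(\|w\|^2+\|\Lambda r\|^2).
\]
Take $\sE_*=\sE_1+\delta_1\sE_2+C_1\sE_3$, with $\delta_1$ small and $C_1$ large. Then $\sE_*\simeq\sE$, and \eqref{step1}--\eqref{step3} give \eqref{Estar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By \eqref{data}, $\sE(0)+\cE(0)\lesssim\varrho^2$, and \eqref{apriori2} holds strictly at $t=0$. As long as it holds and $t\le T\eps^{-4}$, Gronwall's inequality in \eqref{Estar} gives
\[
\sE(t)+\int_0^t\sD\lesssim\varrho^2 .
\]
We have $\cE\lesssim\cD_3$ and $\cD_0\lesssim\varrho^2+\sE+\sD$. So \eqref{high} gives
\[
\cE(t)\lesssim\cE(0)+\int_0^te^{-c(t-t')}\cD_0(t')\,dt'\lesssim\varrho^2 .
\]
Hence
\[
\|\nabla^3a\|^2+\|g\|_{H^3}^2\lesssim\cE+\|\Lambda^2a\|^2+\|g\|^2\lesssim\varrho^2 .
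\]
Since $\varrho=\sigma\eps^{1/2}$, this improves \eqref{apriori2}. By \eqref{sizes} and Proposition \ref{prop:local}, the solution exists and is nonnegative up to $T\eps^{-4}$. We have proved
\[
\eps\|r\|+\|\nabla r\|_{H^2}\lesssim\varrho,\qquad\int_0^{T\eps^{-4}}\|w\|_{L^6_x+L^2_x}^2\,dt\lesssim\varrho^2 .
\]
Also $\tilde g=\bar\rho\tilde u\cdot v-\alpha^{-1}\tilde\omega e+\cO(\sigma\eps^3)$, with values in $H^1_v$. Rescaling and \eqref{E1} give the stated rates.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\beta_1=0$. By Lemma \ref{lem:CHS}, there is $\phi_0\in C_c^\infty$ whose solution is unbounded in $L^2$. Choose $T$ in its interval of existence with $\|\phi(T)\|\ge2R\|\phi_0\|$. Let $f_0=\eps^2\phi_0(\eps x)$. Then
\[
\|f_0\|_{H^3}+\|f_0\|_{L^p_k}\lesssim\eps^{1/2}+\eps^{3/p-1}\to0 .
\]
By Theorem \ref{thm:limit}, $\|a(T\eps^{-4})\|/\|f_0\|\to\|\phi(T)\|/\|\phi_0\|$ as $\eps\to0$.
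\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:high}}
Suppose that $|\beta-\beta_*|+X\le\delta$. By \eqref{U}, $\|\nabla^j\Phi\|_{L^\infty}\lesssim\delta$ for $1\le j\le3$, and $\|\nabla\Phi\|_{H^3}\lesssim\delta$.

We first claim that
\begin{equation}\label{Nbound}
\|\nabla^3\cG_2\|+\|\nabla^3N\|_{-\nu}+\sum_{|I|\le2,\ |I|+|J|\le3}\|\partial^I_JN\|_{-\nu}\lesssim\delta\cD_3^{1/2}.
\end{equation}
For the first two terms, use Lemma \ref{lem:four} and put $|k|^3$ on the factor of largest frequency. The other factors are estimated in $L^1_k$ by \eqref{E1}, which also gives $\||\hat g|_\nu\|_{L^1}\lesssim\cD_3^{1/2}$.

For the sum, use \eqref{N} and Lemma \ref{lem:tri}. By \eqref{E1}, the functions $c_1,c_2$ and $c_3-Y(\bar\rho)$ are multipliers of $H^j_x$ of norm $O(\delta)$. This handles the terms linear in $g^\perp$.

For the terms linear in $\PP g$, put $c_4=\rho Y(\rho)-\gamma$ and subtract
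\[
c_4\int\{q_n(\PP g,1)+q_n(1,\PP g)\}\,dn=-c_4\gamma^{-1}L\PP g=0 .
\]
What remains involves $(c_1-c_4)\PP g$, $(c_2-c_4)\PP g^n$ and $c_4(\PP g^n-\PP g)$. Since $\|c_i-c_4\|_{H^2}\lesssim\|\nabla a\|_{H^2}$ for $i=1,2$, these are $O(\delta\|\nabla\PP g\|_{H^2_x})$ in $H^2_x$.

The quadratic terms are bounded by $L^2_x$ norms of products $|\partial_1g|_\nu|\partial_2g|$, up to translations, where $\partial_1,\partial_2$ have total order at most three. If $\partial_1$ has order at most one, take the first factor in $L^\infty_x$. Otherwise split $\partial_1g=\partial_1g^\perp+\partial_1\PP g$. Take $\partial_1\PP g$ in $L^\infty_x$ if $\partial_1$ contains no $x$-derivative. In the remaining cases take $\partial_2g$ in $L^\infty_x$. By \eqref{E1}, each product is $O(X\cD_3^{1/2})$. This proves \eqref{Nbound}.

\medskip
\noindent\textbf{Step 1: Derivatives in $x$.}
Add to \eqref{basic} a small multiple of \eqref{inter} on $\{|k|>k_0\}$. Multiply by $|k|^6$ and integrate. This defines a functional $\cE_0\simeq\|\kappa^{1/2}\nabla^3a\|^2+\|\nabla^3g\|^2$. The terms $\cG_2$ and $N$ are covered by \eqref{Nbound}, and $V$ does not occur in \eqref{inter}. For real $z$,
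\begin{equation}\label{vlasov}
(\nabla\Phi\cdot\nabla_v^*z,z)=\tfrac12(v\cdot\nabla\Phi\,z,z)=O(\delta\|z\|_\nu^2).
\end{equation}
Consider the terms of $\nabla^3V$ in which some derivatives fall on $\nabla\Phi$. If there are one or two, take that factor in $L^\infty$. If there are three, take $\nabla_v^*g$ in $L^\infty_x$. These terms are $O(\delta\cD_3^{1/2})$ in $L^2$. Since $\cD_0$ controls the low frequencies,
\begin{equation}\label{xder}
\frac d{dt}\cE_0+c\|\nabla^3a\|^2+c\sum_{1\le|I|\le3}\|\partial_x^Ig\|_\nu^2\le C\cD_0+C\delta\cD_3 .
\end{equation}

\medskip
\noindent\textbf{Step 2: Derivatives in $v$.}
The microscopic part solves
\[
\partial_tg^\perp+v\cdot\nabla g^\perp+\nabla\Phi\cdot\nabla_v^*g^\perp+\cL g^\perp=N-\cL\PP g+\mathcal Z,
\]
where
\[
\mathcal Z=\nabla\cdot b-v\cdot\nabla\PP g-\nabla\Phi\cdot\nabla_v^*\PP g+\PP(v\cdot\nabla g+\cL g-V-N)
\]
is a polynomial in $v$. Let $|J|\ge1$ and $|I|+|J|\le3$. We have $\cL\PP=(\cL-L)\PP$ and $\PP\cL=\PP(\cL-L)$, and each of these carries a factor $\lambda$. By \eqref{E1} and \eqref{Nbound},
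\[
\|\partial^I_J(N-\cL\PP g+\mathcal Z)\|_{-\nu}\lesssim\sum_{1\le|I'|\le3}\|\partial_x^{I'}g\|_\nu+\delta\cD_3^{1/2}.
\]
The commutator of $\partial^I_J$ with $v\cdot\nabla$ has one velocity derivative fewer. Its commutator with $\nabla\Phi\cdot\nabla_v^*$ is $O(\delta\|g^\perp\|_{H^3})$. So \eqref{coerJ} and \eqref{vlasov} give
\begin{multline*}
\frac d{dt}\|\partial^I_Jg^\perp\|^2+c\|\partial^I_Jg^\perp\|_\nu^2\\
\le C\sum_{\substack{|J'|<|J|\\|I'|+|J'|\le3}}\|\partial^{I'}_{J'}g^\perp\|_\nu^2+C\sum_{1\le|I'|\le3}\|\partial_x^{I'}g\|_\nu^2+C\delta\cD_3 .
\end{multline*}
Add these inequalities to \eqref{xder}, with small coefficients that decrease rapidly in $|J|$. For small $\delta$ this gives \eqref{high}.\qed

\subsection{Proof of local existence}
Truncate the equation for $g$, and the data, to frequencies $|k|\le R$ and polynomials in $v$ of degree at most $R$. The result is an ordinary differential equation in a Hilbert space with a locally Lipschitz right side. The test functions used above remain in the truncated space, because $(\partial_v^J)^*\partial_v^J$ preserves the degree. So \eqref{high} holds for the approximations. We also have
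\[
\cD_0\lesssim X^2,\qquad X^2\simeq\cE+\|\nabla a\|^2+\|g\|^2,\qquad\frac d{dt}\big(\|\nabla a\|^2+\|g\|^2\big)\lesssim X^2,
\]
and $\frac d{dt}\|a\|\lesssim X$. These give bounds in $L^\infty(0,T_0;H^3)\cap L^2(0,T_0;H^3_\nu)$ that are independent of $R$, with $X\lesssim X(0)$. The embedding $H^1_v\subset L^2_v$ is compact. So the Aubin--Lions lemma, applied locally in $x$, yields a solution.

Each derivative $z=\partial^I_Jf$ of order at most three satisfies
\[
\partial_tz+v\cdot\nabla z+\nabla\Phi\cdot\nabla_v^*z=Z,\qquad\int_0^{T_0}\big(\|z\|_\nu^2+\|Z\|_{-\nu}^2\big)\,dt<\infty .
\]
The field $(v,-\nabla\Phi)$ is Lipschitz. By Friedrichs' commutator lemma, $z$ is continuous in $L^2$ and satisfies the energy identity. The corrections involving $\kappa-1$ and $\mathcal I$ gain a derivative. Hence $f\in C([0,T_0];H^3)$, and \eqref{high} holds for $f$.

Let $f_1-f_2=a_{12}+g_{12}$ be the difference of two solutions with $X$ small. Use \eqref{coer}, \eqref{tri}, \eqref{vlasov} and $|k||\kappa-1|\lesssim1$, and estimate $g_i$ and $\nabla_v^*g_i$ in $L^\infty_x$. This gives
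\[
\frac d{dt}\|f_1-f_2\|^2+c\|g_{12}\|_\nu^2\le C\|f_1-f_2\|^2 .
\]
Uniqueness follows by Gronwall's inequality and continuity in time.

\subsection{Proof of non-negativity}
Let $Z=F/\mu=\rho+g$, and let $q_n^+$ be the gain part of $q_n$. Then
\[
\partial_tZ+v\cdot\nabla Z+\nabla\Phi\cdot\nabla_v^*Z+\nu_FZ=\int Y(\rho^{n/2})\,q_n^+(Z,Z^n)\,dn,
\]
where the collision frequency satisfies $\nu_F\ge c(1+|v|)$ for small $X$. Let $z=\max\{-Z,0\}$, so that $z\le|g|$. Multiplying by $-z$ and using \eqref{vlasov}, we get
\[
\frac d{dt}\|z\|^2+c\|z\|_\nu^2\le C\int\big(q_n^+(z,|Z^n|)+q_n^+(|Z|,z^n),z\big)\,dn .
\]
Now $|Z|\le C+|g|$. By \eqref{tri} and \eqref{E1}, the terms containing $g$ are $O(X\|z\|_\nu^2)$. For the others, apply Cauchy--Schwarz in $x$, which removes the translation. Then use Grad's theorem \cite{Grad} that
\[
z\mapsto\iint\mu_*|(v-v_*)\cdot n|\big(z(v')+z(v_*')\big)\,dv_*dn
\]
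is bounded on $L^2_v$. These terms are therefore $O(\|z\|^2)$. Since $z(0)=0$, we get $z=0$. This completes the proof of Proposition \ref{prop:local}.\qed

\subsection{The limit system}
We include the following facts for completeness. The last one is an application of Levine's concavity method \cite{Lev}.

\begin{lemma}\label{lem:CHS}
For $\phi_0\in H^\infty$, system \eqref{CHS} has a unique maximal smooth solution. It is global if $\ell=3$, $\zeta>0$ and $K'\ge0$. If $\ell=2$, $\zeta\ne0$ and $\tau=0$, there is $\phi_0\in C_c^\infty$ whose solution is unbounded in $L^2$ on a finite time interval.
\end{lemma}

\begin{proof}
The linear semigroup gains $15/4$ derivatives at the integrable cost $t^{-15/16}$, and $L^1\subset H^{-7/4}$. For $\ell=2$, the nonlinearity maps $L^2$ to $H^{-15/4}$. For $\ell=3$ and $\phi\in H^1$, we have $|u|\lesssim|x|^{-2}*|\nabla\phi|^2\in L^{6/5}+L^2$, so $u\phi\in L^1$. Thus the nonlinearity maps $H^1$ to $H^{-11/4}$. The contraction principle gives a solution on a time interval that depends only on $\|\phi_0\|$ or $\|\phi_0\|_{H^1}$, respectively. The derivatives of $\phi$ solve linear integral equations in the same space, with sources of lower order. So smoothness persists.

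Let
\[
\mathcal F=\int\Big(\frac K2|\nabla\phi|^2+\frac\tau2\phi^2+\frac\zeta{\ell+1}\phi^{\ell+1}\Big)dx .
\]
Then $\mathcal F'=-m\|\nabla\omega\|^2-(K/K')\bar\rho\eta\|\nabla u\|^2$, where the last term is absent if $K'=0$. If $\ell=3$, $\zeta>0$ and $K'\ge0$, then $\mathcal F$ decreases and $\frac d{dt}\|\phi\|^2\lesssim\|\phi\|^2$. So the $H^1$ norm is locally bounded, and the solution is global.

Let $\ell=2$ and $\tau=0$. Choose $\phi_0\in C_c^\infty$ with $\mathcal F(0)<0$, and put $y=\|\phi\|^2_{\dot H^{-1}}$. Then
\[
y'=-2m\int\phi\,\omega\,dx\ge6m|\mathcal F|,\qquad(y')^2\le4m^2\|\nabla\omega\|^2y=4m\,y\,|\mathcal F|' .
\]
Hence $|\mathcal F|'/|\mathcal F|\ge\frac32y'/y$, and so $y'\ge cy^{3/2}$. The lifespan is finite, and the local theory forces $\|\phi(t)\|\to\infty$.
\end{proof}

\end{document}
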